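\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\net}{net}

\title{The price of partisan gerrymandering in geographic compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common safeguard against gerrymandering is to require that districts have short perimeters.
We determine how strict this requirement must be in a planar state with $k$ districts, each containing about $n$ voters who vote independently at random.
Suppose that perimeters may exceed the optimum by a factor of $1+\eps$.
If $\eps\ll(\log n)^{-3}$, then the best gerrymander wins asymptotically half of the seats.
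If $\eps\gg(\log n)^{-3}$ and $k\to\infty$, then it wins almost all of them.
Once $\eps\geq(\log\log n/\log n)^3$ and there are enough districts, the opposition keeps a fraction $n^{-\Theta(\eps^{1/3})}$ of the seats.
For $(\log n)^C\leq k\leq n^c$, the winner of the popular vote can take every seat precisely when $\eps$ is at least of order $(\log k/\log n)^3$.
\end{abstract}

\section{Introduction}

A party that draws the voting districts can often convert half of the votes into far more than half of the seats.
A traditional defense is to insist that districts be geographically compact.
Alexeev and Mixon~\cite{AM} cast doubt on this defense: if voters on a circle vote by independent coin flips, then a mapmaker who cuts the state in two with a straight line wins about $73\%$ of the seats on average.
Their mapmaker has two districts and one degree of freedom.
This leaves the underlying question open.
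In a two-dimensional state with many districts, how many seats can be bought with a given sacrifice in compactness?

In this paper, we answer this question for independent random voters.
Suppose there are $k$ districts of about $n$ voters each.
Our benchmark is the hexagonal honeycomb, which is optimal for each of the three types of compactness considered in~\cite{AM}.
As $n$ and $k$ grow, a party can win a $1-o(1)$ fraction of the seats at the following cost:
\begin{itemize}
\item
\textbf{Isoperimetry.}
Each district's Polsby--Popper score~\cite{PP}, which is proportional to its area over its squared perimeter, drops by a factor of $1-O(\eps)$.
Any $\eps\gg(\log n)^{-3}$ is enough.
\item
\textbf{Convexity.}
Each district fills a $1-O(n^{-1/10})$ fraction of its convex hull.
\item
\textbf{Dispersion.}
Each district's moment of inertia is $1+O(n^{-1/10})$ times that of a hexagon.
\end{itemize}
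The first of these costs is sharp.
For $\eps\ll(\log n)^{-3}$, the perimeter constraint alone holds the mapmaker to half of the seats.
Slightly beyond this threshold, and given enough districts, we show that the opposition's share of the seats under an optimal gerrymander is
\[
n^{-\Theta(\eps^{1/3})}.
\]

Earlier results do not give such a trade-off.
Sober\'on~\cite{Soberon} observed that a majority party can win every seat with convex districts, but these districts may be long and thin.
Alexeev and Mixon showed that compactness can be incompatible with a small efficiency gap~\cite{AMimp}, and that a randomly dispersed minority cannot be given a compact district of its own~\cite{AMmin}.

Our exponents come from the factor $(\log n)^{3/4}$ that Leighton and Shor~\cite{LS} discovered in random matching.
This factor was revisited by Talagrand~\cite{Talagrand}, and it governs the planar random field Ising model~\cite{DW}.
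In particular, the amount of white noise that a curve of given length or energy can capture is well understood; see~\cite{OPW,COP} for sharp asymptotics.
In our problem, the phenomenon occurs twice.
At scales smaller than a district, it lets the mapmaker pass about $\eps^{1/4}(\log n)^{3/4}\sqrt n$ net votes across each border.
At larger scales, it forces a mapmaker who wants all of $L^2$ neighboring districts to pass about $(\log L)^{3/4}\sqrt n$ net votes across many borders.
Comparing the two gives $\log L\asymp\eps^{1/3}\log n$.
To show that no other map does better, we localize the inequality behind Hales's honeycomb theorem~\cite{Hales}.

We state the model and our results in Section~2.
Section~3 deduces the main result from several lemmas, which are proved in Section~4.

\section{The model and main result}

Tile the plane by regular hexagons $H_v$ of unit area, indexed by their lattice coordinates $v\in\mathbb Z^2$ so that neighbors in $\mathbb Z^2$ share a side.
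Each has perimeter $p=2\cdot12^{1/4}\approx3.72$.
For $k=m^2$, our state is the roughly rhombic region $\Omega=\bigcup_{v\in[m]^2}H_v$, where $[m]=\{1,\ldots,m\}$.
In the \textbf{planar $(k,n)$-voter model}, the voters form a Poisson process of integer intensity $n$ in $\Omega$, and their votes are independent and uniform in $\{\pm1\}$.

A \textbf{polygon} is a closed region $D$ bounded by a simple polygonal curve, with any number of sides.
We write $|D|$ for its area, $|\partial D|$ for its perimeter, and $I_D$ for its moment of inertia about its centroid.
A \textbf{map} is a division of the state into $k$ polygons, called districts, such that no voter lies on a boundary and any two populations differ by at most one.
The following consequence of theorems of Hales and Fejes T\'oth explains our benchmark.

\begin{theorem}[Optimality of the honeycomb]
\label{thm.opt}
If $\Omega$ is divided into $k$ polygons $D$ of unit area, then
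\[
\max_D|\partial D|\geq p,
\qquad
\min_D\frac{|D|}{|\operatorname{hull}(D)|}\leq1,
\qquad
\sum_DI_D\geq\frac{5k}{18\sqrt3}.
\]
The hexagons $H_v$ attain all three bounds.
\end{theorem}

\begin{proof}
Place $\Omega$ in a large torus tiled by the honeycomb, and replace its hexagons by the given polygons.
By~\cite[Theorem~3]{Hales}, the average perimeter of the tiles is at least $p$, which gives the first bound.
The second is trivial.
For the third, lift to a periodic tiling of the plane.
The moment theorem~\cite{FT} says that on a square of area $a$, the squared distance to the nearest of $q$ points has integral at least $(a^2/q)I_{H_0}$, where $I_{H_0}=5/(18\sqrt3)$.
Apply this to the centroids of the tiles that meet a growing square.
It follows that the average moment of the tiles is at least $I_{H_0}$.
\end{proof}

We call a map \textbf{$\eps$-compact} if every district has perimeter at most $(1+\eps)p$.
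Equal populations force nearly equal areas (Lemma~\ref{lem.area}).
Thus, up to a negligible change in $\eps$, this asks that every Polsby--Popper score be at least $(1+\eps)^{-2}$ times that of a regular hexagon.
Let $X$ be the smallest number of districts that fail to be majority-positive in an $\eps$-compact map, with $X=k$ if there is no such map.
In other words, $X$ counts the seats that an optimal gerrymander loses.

\begin{theorem}[Main result]
\label{thm.main}
There are absolute constants $c,C>0$ such that the following hold in the planar $(k,n)$-voter model whenever $n\geq C$, $(\log n)^{-4}\leq\eps\leq1$ and $\log k\leq n^{1/200}$.
\begin{itemize}
\item[(a)]
We have
\[
\frac{\E X}{k}\leq Cn^{-c\eps^{1/3}}+\frac{C}{\sqrt k}.
\]
If $k\leq n^{c\eps^{1/3}}$, then moreover
\[
\Pr(\text{the statewide vote is positive and }X>0)\leq Cn^{-c\eps^{1/3}}.
\]
\item[(b)]
Put $\Lambda=(n^{\eps^{1/3}}\log n)^C$.
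If $k\geq\Lambda$, then $\Pr(X\geq k/\Lambda)\geq1-C/n$.
\item[(c)]
If $n\to\infty$ and $\eps(\log n)^3\to0$, then $\E X/k\to1/2$, however $k$ depends on $n$.
\end{itemize}
The bounds in (a) are achieved by maps whose districts each lie between two concentric dilates of a hexagon $H_v$ with ratios $1\pm O(n^{-1/10})$.
\end{theorem}

Parts (a) and (c) locate the threshold: for $k\to\infty$, the mapmaker's share of the seats passes from $1/2$ to $1$ at $\eps\asymp(\log n)^{-3}$.
Parts (a) and (b) give the trade-off beyond the threshold.
After adjusting the constants,
\[
\frac{\E X}{k}=n^{-\Theta(\eps^{1/3})}
\qquad\text{if }\eps\geq\Big(\frac{\log\log n}{\log n}\Big)^3\text{ and }k\geq n^{C\eps^{1/3}}.
\]
They also give the price of winning every seat.
Suppose $(\log n)^C\leq k\leq n^c$, and condition on a positive statewide vote.
Then with probability tending to one,
\[
X=0\quad\text{if }\eps\geq C\Big(\frac{\log k}{\log n}\Big)^3,
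\qquad\qquad
X>0\quad\text{if }\eps\leq c\Big(\frac{\log k}{\log n}\Big)^3.
\]
These statements are asymptotic.
We do not identify the constant in the exponent, nor the order of the exponent in the narrow window $(\log n)^{-3}\ll\eps\ll(\log\log n/\log n)^3$.

For a fixed number of districts, the mapmaker needs neither hexagons nor a uniform population.

\begin{theorem}[Every map is close to a gerrymander]
\label{thm.any}
Fix a polygonal state, a density $\mu$ on it that is bounded between positive constants, and a division of the state into $k$ polygons of equal $\mu$-mass.
Let the voters be Poisson with intensity $n\mu$, with votes as before.
Suppose $n\to\infty$, $\eps\leq1$ and $\eps(\log n)^3\to\infty$.
With probability tending to one, the boundaries can be moved by $O(n^{-1/10})$, multiplying each perimeter by at most $1+\eps$, to give a map with at least $k-1$ majority-positive districts, and with $k$ of them if the statewide vote is positive.
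\end{theorem}

The expected share of the seats thus tends to $1-1/(2k)$, which is the best possible even with no restriction on shape.

\begin{proof}
Take a spanning tree of the graph in which two polygons are adjacent if they share a segment.
For each tree edge, fix a shared closed segment that contains no vertex of any polygon.
Choose target populations that are as equal as possible, and target vote sums of the same parities.
If the statewide vote is positive, then it exceeds $2k$ except with probability $o(1)$, and we take all target vote sums to be positive.
Otherwise, we take $k-1$ of them in $\{1,2\}$.
There is a unique way to reach these targets by passing $q_e$ net voters and $w_e$ net votes along each tree edge $e$.
Here $q_e\equiv w_e\pmod2$, and both $q_e/\sqrt n$ and $w_e/\sqrt n$ are bounded in probability.
Since $\eps^{1/4}(\log n)^{3/4}\to\infty$, Lemma~\ref{lem.transfer} realizes these transfers by redrawing the chosen segments.
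\end{proof}

When $k$ grows, the transfers along a tree become too large, and we route the votes with a maximum flow instead.
Parts (b) and (c) of Theorem~\ref{thm.main} take more work, since an $\eps$-compact map need not be a perturbation of the honeycomb, or even have the same adjacencies.

\section{Proof of the main result}

Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $a\lesssim b$ means $a\leq Cb$.
An event has \emph{overwhelming probability} if it fails with probability at most $C\exp(-cn^{1/100})$.
Since $\log k\leq n^{1/200}$, we may intersect $(kn)^{O(1)}$ such events.
Put
\[
\nu(B)=\frac{\text{sum of the votes in }B}{\sqrt n},
\qquad
F=\eps^{1/4}(\log n)^{3/4}.
\]
If $|f|\leq1$ and $\int f^2\leq a$, then Bernstein's inequality gives
\begin{equation}
\label{eq.bernstein}
\Pr\bigg(\Big|\int f\,d\nu\Big|>C\Big(\sqrt{at}+\frac{t}{\sqrt n}\Big)\bigg)\leq2e^{-t}.
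\end{equation}
The same holds with $\nu$ replaced by $n^{-1/2}$ times the centered counting measure of the voters.

A \emph{marked polygon} is a polygon $D$ with six marks on its boundary.
The marks cut the boundary into arcs of lengths $\ell_i$ whose chords have lengths $d_i$.
The \emph{excess} of $D$ is
\[
e(D)=\sum_{i=1}^6(\ell_i-d_i).
\]
We parametrize $\partial D$ counterclockwise by $[0,6]$, visiting the marks at integer times and moving at constant speed between them.
Two marked polygons are \emph{$\rho$-close} if, after a cyclic relabeling of the marks, their parametrizations are uniformly within $\rho$.
A regular hexagon is marked at its corners unless stated otherwise.
The \emph{cells} of a map are its districts together with the hexagons $H_v$ outside $\Omega$.

\subsection*{Part (a)}

A \emph{flow} is an antisymmetric function $f$ on the oriented edges of the grid graph $[m]^2$, and $\net f(v)$ is its net inflow at $v$.
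By Lemma~\ref{lem.flow}, there is $c_1>0$ such that, with overwhelming probability, every flow with $|f|\leq c_1F$ is realized by an $\eps$-compact map $(D_v)$ of the required shape, in the sense that
\begin{equation}
\label{eq.realize}
\big|\nu(D_v)-\nu(H_v)-\net f(v)\big|\leq\frac{4}{\sqrt n}.
\end{equation}
We find suitable flows by the max-flow min-cut theorem in Gale's form~\cite{Gale}.
Given demands $y_v$ on a vertex set $Q$, there is a flow with $|f|\leq\lambda$ and $\net f=y$ on $Q$ provided that, for every $A\subseteq Q$, the quantity $|\sum_{v\in A}y_v|$ is at most $\lambda$ times the number of edges of the graph that leave $A$.

Put $L=\lfloor n^{c\eps^{1/3}}\rfloor$ with $c\leq1/8$.
We may assume $L\geq2$, since otherwise the claims are trivial.
For $A\subseteq\mathbb Z^2$, let $\partial A$ be the set of edges of $\mathbb Z^2$ that leave $A$.
By Lemma~\ref{lem.animal}, any given rectangle $Q\subseteq[m]^2$ with sides at most $L$ satisfies
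\begin{equation}
\label{eq.animal}
\Big|\sum_{v\in A}\nu(H_v)\Big|\leq K\cdot\#\partial A
\qquad\text{for all }A\subseteq Q
\end{equation}
with probability $1-O(1/L)$, where $K=C(\log L)^{3/4}\geq1$.
Since $(\log L)^{3/4}\leq c^{3/4}F$, we may choose $c$ so that $18K\leq c_1F$.

Give up every row and column of $[m]^2$ whose index is $m$ or is congruent to $1$ modulo $L$.
This is at most a $2/L+4/m$ fraction of the vertices, and the rest fall into rectangles with sides at most $L$.
In each rectangle that satisfies~\eqref{eq.animal}, set $y_v=K/L-\nu(H_v)$.
A subset $A$ of the rectangle has $\#A\leq L\cdot\#\partial A$, so $|\sum_Ay_v|\leq2K\cdot\#\partial A$.
Hence these demands are met by a flow with $|f|\leq2K$ on the edges incident to the rectangle.
Different rectangles use different edges.
By~\eqref{eq.realize}, every district in such a rectangle has $\nu(D_v)\geq K/L-4/\sqrt n>0$.
Thus $\E X/k\lesssim1/L+1/m$, which is the first claim.

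Now suppose $k\leq n^{c\eps^{1/3}}$.
Then~\eqref{eq.animal} holds for $Q=[m]^2$ with probability $1-O(1/L)$.
Set $y_v=\nu(\Omega)/k-\nu(H_v)$.
Since $|\nu(\Omega)|\leq4mK$ and $\#A\leq\frac m4\#\partial A$, we again have $|\sum_Ay_v|\leq2K\cdot\#\partial A$.
The demands sum to zero, so we need only check Gale's condition when $\#A\leq k/2$.
In this case, at least one ninth of the edges in $\partial A$ lie within the grid.
Indeed, if $A$ contains a full row or column, then at least $m/2$ of these edges lie within the grid, and at most $4m$ do not.
Otherwise, each row or column that meets $A$ contributes at least one edge within the grid and at most two others.

The demands are therefore met by a flow with $|f|\leq18K$.
By~\eqref{eq.realize}, every district is won if the statewide vote exceeds $4k$.
By the Berry--Esseen theorem, the statewide vote lies in $(0,4k]$ with probability $O(\sqrt{k/n})=O(1/L)$.
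This proves (a).

\medskip\noindent
\emph{Remark.}
The mapmaker does not need to know the votes exactly.
Suppose $F\to\infty$ and $k\to\infty$, and repeat the first construction with $L=\lfloor\sqrt F\rfloor$ and $y_v=\frac{c_1}{2}\sqrt F-\nu(H_v)$.
Then an expected $1-o(1)$ fraction of the districts have $\nu(D_v)\gtrsim\sqrt F$.
By Chebyshev's inequality, almost all of them are still won if each vote is afterwards reversed independently with any fixed probability below $1/2$.

\subsection*{Part (b)}

We find regions with so many negative votes that no $\eps$-compact map can disperse them.
Let $M$ be the constant of Lemma~\ref{lem.greedy}, let $C_0$ be a large constant, and put
\[
J=\big\lceil C_0(\eps^{1/3}\log n+\log\log n)\big\rceil,
\qquad R=M^J,\qquad L=R^4.
\]
Then $R\geq(\log n)^4\geq1/\eps$ and $J^{3/4}\geq C_0^{3/4}\max\{1,F\}$.
The constants below do not depend on $C_0$ until it is fixed.
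Consider a disk of radius $2L$ in $\Omega$, and take its center as the origin.

Apply Lemma~\ref{lem.greedy} to $-\nu$ with $r=\delta=R^2$ and $\kappa=J^{-1/2}$.
It concerns a deterministic family of at most $4^{R^3}$ functions $h\colon[0,L]\to[0,2R^2]$, whose graphs have length at most $3L$.
With probability at least $1-e^{-cR^2}$, the closed region $A_h$ between one of these graphs and the axis satisfies
\begin{equation}
\label{eq.witness}
\nu(A_h)\leq-cJ^{3/4}L.
\end{equation}
For every $h$ in the family and every integer $t\in[1,4R]$, put
\[
A_{h,t}=\{x:\dist(x,A_h)\leq t\},
\qquad
\Gamma_{h,t}=\{x:\dist(x,A_h)=t\},
\]
and let $W_{h,t}$ be the set of $v$ for which $H_v$ meets $\Gamma_{h,t}$.
The boundary of $A_h$ lies on a closed curve of length at most $4L$, and the $5R$-neighborhood of this curve has area $O(LR)$.
A set of bounded diameter meets $\Gamma_{h,t}$ for only $O(1)$ values of $t$.
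Hence
\begin{equation}
\label{eq.tube}
|A_{h,4R}\setminus A_h|\lesssim LR,
\qquad
\sum_t\#W_{h,t}\lesssim LR.
\end{equation}

Let $Y_{v,h,t}$ be the variable $Y$ of Lemma~\ref{lem.chain}(a) for the disk concentric with $H_v$ and the set $B=\mathbb R^2\setminus A_{h,t}$.
For fixed $h$ and $t$, these variables have uniformly exponential tails, and they split into $O(1)$ independent families.
By H\"older's inequality, $\E\exp(c\sum_{v\in W_{h,t}}Y_{v,h,t})\leq\exp(C\#W_{h,t})$.
Combine this with~\eqref{eq.bernstein} at failure probability $2e^{-3R^3}$, and take a union bound over $h$ and $t$.
Outside an event of probability $O(e^{-R^3})$, we obtain
\begin{equation}
\label{eq.errors}
\nu(A_{h,t}\setminus A_h)\lesssim L,
\qquad
\sum_{v\in W_{h,t}}Y_{v,h,t}\lesssim\#W_{h,t}+L
\qquad\text{for all }h,t.
\end{equation}
Call the disk \emph{hostile} if~\eqref{eq.errors} holds and some $h$ satisfies~\eqref{eq.witness}.
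This has probability at least $1-1/n$.

Suppose the disk is hostile and the conclusions of Lemma~\ref{lem.hales} hold.
Fix such an $h$, drop it from the subscripts, and consider any $\eps$-compact map.
Let $S_t$ be the set of districts that meet $\Gamma_t$.
Each hexagon meets $O(1)$ districts, so $\#S_t\lesssim\#W_t$.
By~\eqref{eq.tube}, there are $t_1\in[1,R]$ and $t_2\in(3R,4R]$ with $\#S_{t_1}+\#S_{t_2}\lesssim L$.
Let $S$ be the set of districts that meet the band $\{x:t_1\leq\dist(x,A)\leq t_2\}$.
Then $\#S\lesssim LR$.
A member of $S$ that meets the boundary of $\bigcup S$ belongs to $S_{t_1}\cup S_{t_2}$, since it is connected.
Lemma~\ref{lem.hales}(a,b) now gives
\[
\sum_{D\in S}e(D)\lesssim\eps LR+L\lesssim\eps LR.
\]
Each district belongs to $O(1)$ of the sets $S_t$.
Averaging over $t\in(R,3R]$, we find a single $t$ with
\[
\#W_t\lesssim L,
\qquad
\sum_{D\in S_t}e(D)\lesssim\eps L.
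\]
By H\"older's inequality, $\sum_{D\in S_t}e(D)^{1/4}\lesssim\eps^{1/4}L$.
A district that meets $A_t$ either lies in $A_t$ or belongs to $S_t$.
Therefore
\begin{align*}
\sum_{D\text{ meets }A_t}\nu(D)
&=\nu(A)+\nu(A_t\setminus A)+\sum_{D\in S_t}\nu(D\setminus A_t)\\
&\leq-cJ^{3/4}L+CL+C\sum_{v\in W_t}Y_{v,t}+C(\log n)^{3/4}\sum_{D\in S_t}e(D)^{1/4}\\
&\leq\big(-cJ^{3/4}+C+CF\big)L.
\end{align*}
We fix $C_0$ so that this is negative.
Then every $\eps$-compact map has a majority-negative district inside every hostile disk.

If $k\geq CL^2$, then $\Omega$ contains at least $ck/L^2$ disjoint disks of radius $2L$.
By Markov's inequality, at least half of them are hostile with probability at least $1-2/n$.
Since $L^2=M^{8J}\leq(n^{\eps^{1/3}}\log n)^{O(1)}$, part (b) follows.

\subsection*{Part (c)}

Taking $f=0$ in~\eqref{eq.realize} gives $\E X/k\leq1/2+o(1)$.
For the opposite bound, fix a small $\beta>0$.
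In Lemma~\ref{lem.chain}(b), choose $u$ large, then $j$ large, and then $\theta=\sigma(\log n)^{-3}$ with $\sigma$ small.
We obtain small constants $\rho,\sigma>0$ with the following property for large $n$.
Given any regular hexagon $H\subseteq\Omega$ of unit area, with probability at least $1-\beta$ we have $|\nu(D)-\nu(H)|\leq\beta$ for all marked polygons $D$ such that
\begin{equation}
\label{eq.near}
|\partial D|\leq8,\qquad e(D)\leq\sigma(\log n)^{-3},\qquad D\text{ is $\rho$-close to }H.
\end{equation}
Call $H$ \emph{lost} if $\nu(D)<0$ for all $D$ satisfying~\eqref{eq.near}.
This depends only on the voters within distance $1$ of $H$.
By the central limit theorem, it has probability at least $1/2-2\beta$ for large $n$.
Passing to a subsequence, we may assume that $k$ is constant or tends to infinity.

Suppose $k$ is constant.
By Lemma~\ref{lem.hales}(a,b), every cell of every $\eps$-compact map has deficit and excess $O(\eps k)=o((\log n)^{-3})$.
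Apply Lemma~\ref{lem.hales}(c), with a small tolerance, to a square that contains $\Omega$ with room to spare.
The resulting honeycomb is close to the original one on this square, because the cells outside $\Omega$ have not moved.
Thus for large $n$, each $H_v\subseteq\Omega$ has its own district satisfying~\eqref{eq.near}.
This gives $\E X/k\geq1/2-2\beta-o(1)$.

Now suppose $k\to\infty$.
For a large constant $s$, pack $\Omega$ with $(1-o(1))k/s^2$ squares of side $s$.
For each square $Q$, fix $(Cs/\rho)^3$ congruent copies of the honeycomb such that every congruent copy is within $\rho/2$ of one of them near $Q$.
Each copy has $s^2-O(s)$ hexagons inside $Q$, and the events that these are lost split into $O(1)$ independent families.
By Hoeffding's inequality and a union bound, we may choose $s$ so that, with probability at least $1-\beta$, each of the fixed copies has at least $(1/2-3\beta)s^2$ lost hexagons inside $Q$.
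Call $Q$ \emph{typical} in this case.

Let $\delta$ be given by Lemma~\ref{lem.hales}(c) for side $s$ and tolerance $\rho/2$.
In any $\eps$-compact map, Lemma~\ref{lem.hales}(a,b) shows that only $o(k)$ cells have deficit above $\delta$ or excess above $\sigma(\log n)^{-3}$.
Only $o(k)$ squares lie within distance $20$ of such a cell.
For each remaining square, one of its fixed copies has the property that every hexagon inside the square has a district satisfying~\eqref{eq.near}.
Since $\rho$ is small, hexagons with disjoint interiors have different districts.
Consequently, with overwhelming probability,
\[
X\geq(1/2-3\beta)s^2\cdot\#\{\text{typical squares}\}-o(k).
\]
Take expectations and let $\beta\to0$.
This completes the proof of Theorem~\ref{thm.main}.

\section{Lemmata}

We keep the assumptions on $n$, $k$ and $\eps$ from Theorem~\ref{thm.main}.

\begin{lemma}
\label{lem.area}
With overwhelming probability, every polygon $D\subseteq\Omega$ contains
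\[
n|D|+O\big(n^{4/5}(1+|D|+|\partial D|)\big)
\]
voters, and so every district of every $\eps$-compact map has area $1+O(n^{-1/5})$.
\end{lemma}

\begin{proof}
Use a grid of squares of side $n^{-1/5}$.
With overwhelming probability, each square has $O(n^{3/5})$ voters, and each square inside $\Omega$ has $n^{3/5}+O(n^{2/5})$.
The polygon contains at most $n^{2/5}|D|$ squares, and its boundary meets $O(1+n^{1/5}|\partial D|)$ squares.
This gives the first claim.
Applied to the hexagons, it shows that the average district population is $n+O(n^{4/5})$, which gives the second.
\end{proof}

In the next two lemmas, the intensity may be $n\mu$ with $\mu$ bounded between positive constants near the curves involved, and all constants may depend on these bounds.
The first uses the triangle-adding construction found in~\cite{DW,OPW}, which goes back to ideas in~\cite{LS}.
We handle the dependence between scales with random thresholds.

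Given integers $r,J\geq1$, an even integer $M$, and numbers $\delta>0$ and $\kappa\in(0,1]$, cut $[0,r\delta]$ into intervals of length $\delta M^{-j}$ for each generation $j=0,\ldots,J-1$.
For each interval $I$, let $\varphi_I$ be the symmetric tent of height $\kappa|I|$ supported on $I$.
For a sum $h$ of distinct tents, put $A_h=\{(x,y):0\leq x\leq r\delta,\ 0\leq y\leq h(x)\}$.

\begin{lemma}
\label{lem.greedy}
Every sum $h$ of distinct tents satisfies $0\leq h\leq2\kappa\delta$, and its graph has length at most $(1+2\kappa^2J)r\delta$.
There are constants $M$ and $c>0$ such that if $n\kappa(\delta M^{-J})^2\geq1/c$, then with probability at least $1-e^{-cr}$, some such $h$ satisfies
\[
\nu(A_h)\geq cJ\sqrt\kappa\,r\delta.
\]
\end{lemma}

\begin{proof}
The height bound is a geometric series.
Since $M$ is even, the derivatives $\varphi_I'$ are orthogonal, and so $\int(h')^2\leq4\kappa^2Jr\delta$.
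The length bound follows from $\sqrt{1+x^2}\leq1+x^2/2$.

Draw independent thresholds $\xi_I$ uniformly from $[1,2]$, and visit the intervals in order of generation.
On reaching $I$, let $h$ be the sum of the tents accepted so far, and let $T_I$ be the region between the graphs of $h$ and $h+\varphi_I$.
Its area is $a_I=\kappa|I|^2/2$, and it is determined by the decisions at the ancestors of $I$.
Accept $\varphi_I$ if $\nu(T_I)\geq\xi_I\sqrt{a_I}$.

We claim that each $\varphi_I$ is accepted with probability at least a constant $c_0$.
Run the procedure again on the ancestors of $I$, with the same thresholds, but ignore the voters in the strip $Z=I\times\mathbb R$.
This produces regions $T'_{I'}$ for $I'\supseteq I$ that are independent of the voters in $Z$.
Since $na_I$ is large, the central limit theorem gives $\Pr(\nu(T'_I)\geq2\sqrt{a_I})\geq2c_0$, with $c_0$ independent of $M$.
If the two runs first disagree at an ancestor $I'$, then $\xi_{I'}\sqrt{a_{I'}}$ lies between $\nu(T'_{I'})$ and $\nu(T'_{I'}\setminus Z)$.
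The threshold $\xi_{I'}$ is independent of this pair of numbers, so the probability of this event is at most
\[
\frac{\E|\nu(T'_{I'}\cap Z)|}{\sqrt{a_{I'}}}
\lesssim\sqrt{\frac{\kappa|I'||I|}{a_{I'}}}
\lesssim\sqrt{\frac{|I|}{|I'|}}.
\]
Summing over the ancestors gives $\Pr(T_I\neq T'_I)\lesssim M^{-1/2}$.
This is at most $c_0$ for large $M$, which proves the claim.

For each of the $r$ intervals of generation $0$, sum $\sqrt{a_I}$ over its accepted subintervals $I$.
These $r$ sums are independent.
They lie in $[0,G]$, where $G=J\delta\sqrt{\kappa/2}$, and their means are at least $c_0G$.
By Hoeffding's inequality, their total is at least $c_0Gr/2$ with probability at least $1-e^{-cr}$.
This total is a lower bound for $\nu(A_h)$ at the end of the procedure.
\end{proof}

\begin{lemma}
\label{lem.transfer}
Fix $\ell>0$, and suppose $[0,3\ell]\times\{0\}$ lies in the interior of the state.
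Constants may depend on $\ell$.
For large $n$, the following holds with overwhelming probability.
For all integers $q\equiv w\pmod2$ with $|q|\leq n^{9/10}$ and $|w|\leq cF\sqrt n$, there is a piecewise linear function $h$ on $[0,3\ell]$, vanishing at the endpoints, such that
\begin{itemize}
\item[(a)]
$|h|\lesssim n^{-1/10}$, and the graph of $h$ avoids the voters and has length at most $(1+\eps)3\ell$;
\item[(b)]
replacing the segment by this graph gives the lower side a net gain of exactly $q$ voters and changes its vote sum by exactly $w$.
\end{itemize}
\end{lemma}

\begin{proof}
We use one third of the segment for votes, one for population, and one for corrections.
By symmetry, assume $w\geq0$.

On $[0,\ell]$, apply Lemma~\ref{lem.greedy} with $r=\lceil n^{1/10}\rceil$, $\delta=\ell/r$, $J=\lfloor\frac1{10}\log_Mn\rfloor$ and $\kappa=\sqrt{\eps/J}$.
Since $J\sqrt\kappa\gtrsim F$, some sum of tents captures a vote sum of at least $cF\sqrt n$.
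Add its tents one at a time in order of generation, and stop once the vote sum is at least $w$.
The region added in a step is one of at most $2rM^J2^J\leq n$ deterministic regions of area $O(n^{-1/5})$.
By~\eqref{eq.bernstein}, with overwhelming probability each of these has vote sum at most $n^{23/50}$ in absolute value.
So we overshoot by at most $n^{23/50}$.
This stage adds at most $2\eps\ell$ to the length.
It only moves voters in $[0,\ell]\times[0,2\delta]$, and with overwhelming probability there are $O(n^{9/10})$ of these.

On $[\ell,2\ell]$, use a single tent of signed height at most $Cn^{-1/10}$ in absolute value.
Almost surely, voters cross this tent one at a time as its height varies.
For large $C$, with overwhelming probability we can therefore bring the net gain in population to exactly $q$.
Given the voter locations, the vote sums of these tents are partial sums of two sequences of $O(n^{9/10})$ independent signs.
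With overwhelming probability, they are all at most $n^{23/50}$ in absolute value.

By parity, the net vote sum is now $w-2d$ for an integer $d$ with $|d|\leq n^{23/50}$.
With overwhelming probability, each of the two rectangles of height $n^{-1/2}$ above and below $[2\ell,3\ell]$ contains at least $c\sqrt n$ voters of each sign.
Select $|d|$ voters above whose votes have the sign of $d$, and $|d|$ voters below with the opposite sign.
The voters have distinct abscissas almost surely.
Hence each selected voter can be moved across, alone, by a thin spike that adds at most $3n^{-1/2}$ to the length.
This corrects the vote sum and preserves the population.
The last two stages add $O(n^{-1/25})\leq\eps\ell$ to the length.
\end{proof}

\begin{lemma}
\label{lem.flow}
There is $c_1>0$ such that, with overwhelming probability, for every flow $f$ with $|f|\leq c_1F$ there is an $\eps$-compact map $(D_v)$ satisfying~\eqref{eq.realize}.
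Each $D_v$ lies between the concentric dilates of $H_v$ with ratios $1\pm O(n^{-1/10})$.
\end{lemma}

\begin{proof}
Let $P_v$ be the population of $H_v$, and let $\overline P$ be the average population.
Let $q$ be the flow of least $\ell^2$ norm with $\net q(v)=\overline P-P_v$.
Its value on an edge $e=(a,b)$ is $\pm\sum_vg_e(v)(P_v-n)$, where $g_e$ is the pseudoinverse of the graph Laplacian applied to $\mathbf 1_a-\mathbf 1_b$.
The Laplacian has an orthonormal basis of cosine eigenvectors $\psi_\omega$, indexed by $\omega\in\{0,\ldots,m-1\}^2$.
Their eigenvalues are at least $c\|\omega\|^2/m^2$, and $|\psi_\omega(a)-\psi_\omega(b)|\lesssim\|\omega\|/m^2$.
Thus
\[
\sum_vg_e(v)^2\lesssim\sum_{\omega\neq0}\|\omega\|^{-2}\lesssim\log(2m).
\]
By the counting version of~\eqref{eq.bernstein}, we have $|q|\leq n^{3/5}$ with overwhelming probability.
By the integrality theorem for flows, we may round $q$ to an integer flow so that every $P_v+\net q(v)$ is $\lfloor\overline P\rfloor$ or $\lceil\overline P\rceil$.
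For each edge $e$, choose an integer $w_e\equiv q_e\pmod2$ within $1$ of $\sqrt nf_e$.
Now apply Lemma~\ref{lem.transfer} to the middle third of the corresponding hexagon side.
\end{proof}

\begin{lemma}
\label{lem.animal}
If $2\leq L\leq n^{1/8}$ and $Q\subseteq[m]^2$ is a rectangle with sides at most $L$, then~\eqref{eq.animal} holds with $K=C(\log L)^{3/4}$ with probability $1-O(1/L)$.
\end{lemma}

\begin{proof}
We use the Gaussian form of the Leighton--Shor bound.
For independent standard Gaussians $G_v$ and $u>0$,
\[
\Pr\bigg(\max_{\emptyset\neq A\subseteq Q}\frac{|\sum_{v\in A}G_v|}{\#\partial A}>C(\log L)^{3/4}+u\bigg)\leq2e^{-u^2/2}.
\]
For connected $A$, this is~\cite[Proposition~2.2]{DW} together with the reduction to simply connected sets that follows it there.
The general case follows by summing over components.
Take $u=\sqrt{2\log L}$.
Each $\sqrt n\,\nu(H_v)$ is distributed as a sum of $n$ independent copies of a fixed centered variable with unit variance and finite third moment.
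By the $L^1$ Berry--Esseen theorem, we can couple these variables, independently over $v$, so that $\E|\nu(H_v)-G_v|\lesssim n^{-1/2}$.
Then $\sum_{v\in Q}|\nu(H_v)-G_v|\leq1$ except with probability $O(L^2/\sqrt n)=O(1/L)$.
\end{proof}

The next lemma shows that no boundary, whether or not it is a graph, does much better than the one in Lemma~\ref{lem.transfer}.
The proof follows the multiscale method of~\cite{LS}, together with Talagrand's view of curves of bounded length as points of an ellipsoid~\cite{Talagrand}.

\begin{lemma}
\label{lem.chain}
Fix a disk of radius $10$ and a Borel set $B$.
Let $\mathcal C$ be the class of marked polygons in this disk with perimeter at most $8$, and let $u\geq1$.
The constants below are absolute.
\begin{itemize}
\item[(a)]
The variable
\[
Y=\sup_{D\in\mathcal C}\Big(|\nu(D\cap B)|-Ce(D)^{1/4}(\log n)^{3/4}\Big)_+
\]
satisfies $\Pr(Y>Cu)\leq Ce^{-u}$.
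\item[(b)]
Suppose $(\log n)^{-4}\leq\theta\leq8$ and $1\leq2^j\leq n^{1/3}$.
With probability at least $1-Ce^{-u}$, any two $4^{-j-1}$-close polygons $D,D'\in\mathcal C$ of excess at most $\theta$ satisfy
\[
|\nu(D\cap B)-\nu(D'\cap B)|\lesssim u2^{-j/2}+\theta^{1/4}(\log n)^{3/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta$ as in (b), and write $\nu_B(U)=\nu(U\cap B)$.
Let $J$ be the largest integer with $2^J\leq\theta^{1/4}\sqrt n$, so that $J\asymp\log n$.
Put
\[
s=\sqrt{\theta/J},\qquad s_j=s+2^{-j},\qquad g_j=2^{-j}s_j.
\]
Consider $D\in\mathcal C$ with excess at most $\theta$ and parametrization $\gamma$.
Let $\gamma_j$ interpolate $\gamma$ linearly between the times in $2^{-j}\mathbb Z$, and put $a_j=\|\gamma_j'-\gamma_{j-1}'\|_2$ for $j\geq1$.
By orthogonality,
\begin{equation}
\label{eq.ellipsoid}
\sum_{j\geq1}a_j^2=\|\gamma'-\gamma_0'\|_2^2=\sum_{i=1}^6(\ell_i^2-d_i^2)\leq16\theta.
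\end{equation}
Define $b_j=s_j+\sum_{i\geq1}2^{-|i-j|}a_i$.
Then $b_j\asymp b_{j+1}$, $b_j\lesssim1$ and $b_j/s_j\lesssim\sqrt J$.
By~\eqref{eq.ellipsoid} and the inequalities of Young and Cauchy--Schwarz,
\begin{equation}
\label{eq.sum}
\sum_{i=j}^J\frac{b_i}{\sqrt{s_i}}
\lesssim2^{-j/2}+J\sqrt s+\sqrt{\frac{J\theta}{s}}
\lesssim2^{-j/2}+\theta^{1/4}J^{3/4}.
\end{equation}

A \emph{level-$j$ sketch} of $D$ is a closed curve $z$ that is linear between the times in $2^{-j}\mathbb Z$ and, at each such time $t$, visits a point of $g_j\mathbb Z^2$ within $g_j$ of $\gamma(t)$.
Let $U(z)$ be the set of points about which $z$ has nonzero winding number.
The symmetric difference $D\triangle U(z)$ lies in the image of the linear homotopy from $\gamma$ to $z$.
Both curves have bounded speed, so the area formula gives
\begin{equation}
\label{eq.swept}
|D\triangle U(z)|\lesssim\|\gamma-z\|_1\lesssim g_j+\sum_{i>j}2^{-i}a_i\lesssim2^{-j}b_j.
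\end{equation}

We next count sketches.
A sketch is determined by its first two nodes on each of the six arcs, for which there are $(C16^j)^{12}$ choices, and by its second differences at the non-integer times in $2^{-j}\mathbb Z$.
Measure these differences in units of $g_j$, and let $w(z)$ be $C2^j$ plus the sum of their $\ell^1$ norms.
Since $\sum_{q\in\mathbb Z}e^{-|q|}<e$, a large $C$ ensures that $\sum_ze^{-w(z)}\leq2^{-j}$, where the sum runs over all level-$j$ sketches of all polygons under consideration.
Each second difference of $\gamma_j$ is $2^{-j}$ times a jump of $\gamma_j'$.
The function $\gamma_0'$ jumps only at integer times, and the jumps of $\gamma_i'-\gamma_{i-1}'$ have total size $O(2^ia_i)$.
So every level-$j$ sketch of $D$ satisfies
\begin{equation}
\label{eq.cost}
w(z)\lesssim2^j+\frac1{s_j}\sum_{i=1}^j2^ia_i\lesssim\frac{2^jb_j}{s_j}.
\end{equation}

For each pair $z,z'$ of sketches of consecutive levels, apply~\eqref{eq.bernstein} to $\mathbf 1_B(\mathbf 1_{U(z')}-\mathbf 1_{U(z)})$ with $t=u+w(z)+w(z')$.
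All of these bounds hold with probability $1-O(e^{-u})$.
When $z$ and $z'$ are sketches of $D$ of levels $i$ and $i+1$, \eqref{eq.swept} and~\eqref{eq.cost} then give
\[
|\nu_B(U(z'))-\nu_B(U(z))|\lesssim\sqrt{u2^{-i}}+\frac{b_i}{\sqrt{s_i}}+\frac{u+2^i\sqrt J}{\sqrt n}.
\]
By~\eqref{eq.sum}, the sum of the right-hand side over $j\leq i<J$ is $O(u2^{-j/2}+\theta^{1/4}J^{3/4})$.

It remains to compare $D$ with a level-$J$ sketch $z$.
For each time interval $I$ of level $J$, put $r_I=1+\lceil g_J^{-1}\int_I\|\gamma'-\gamma_J'\|\rceil$.
Then $r_Ig_J\lesssim2^{-J}$, and by~\eqref{eq.ellipsoid},
\[
\sum_Ir_Ig_J\lesssim s_J+\sqrt\theta\lesssim\sqrt\theta,
\qquad
\sum_Ir_I\lesssim2^J\sqrt J.
\]
Let $Z(z,r)$ be the union over $I$ of the closed $r_Ig_J$-neighborhoods of the segments $z(I)$.
It contains the homotopy from $\gamma$ to $z$, and hence $D\triangle U(z)$.
Its area is $O(2^{-J}\sqrt\theta)$.
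Apply the counting version of~\eqref{eq.bernstein} to every set $Z(z,r)$, with $t=u+w(z)+\sum_Ir_I$.
Since $\sum_{q\geq1}e^{-q}<1$, the failure probabilities again sum to $O(e^{-u})$.
We obtain
\[
|\nu_B(D)-\nu_B(U(z))|\lesssim\sqrt n\,2^{-J}\sqrt\theta+\frac{u+2^J\sqrt J}{\sqrt n}\lesssim\theta^{1/4}\sqrt J+\frac u{\sqrt n}.
\]
Altogether, with probability $1-O(e^{-u})$, every such $D$ and each of its sketches $z$ of level $j\leq J$ satisfy
\begin{equation}
\label{eq.chain}
|\nu_B(D)-\nu_B(U(z))|\lesssim u2^{-j/2}+\theta^{1/4}(\log n)^{3/4}.
\end{equation}

Two $4^{-j-1}$-close polygons have a common level-$j$ sketch, since $4^{-j-1}\leq g_j/4$ and $1/\sqrt2+1/4<1$.
This proves (b).
There are $O(1)$ sketches of level $0$, so~\eqref{eq.bernstein} and~\eqref{eq.chain} also give $|\nu_B(D)|\lesssim u+\theta^{1/4}(\log n)^{3/4}$ for all such $D$, with probability $1-O(e^{-u})$.
Apply this for each integer $l\geq0$, with $\theta_l=\min\{16^l(\log n)^{-3},8\}$ and with $u+2^l$ in place of $u$.
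The least $l$ with $e(D)\leq\theta_l$ satisfies $2^l\leq1+2e(D)^{1/4}(\log n)^{3/4}$, which proves (a).
\end{proof}

Our last lemma rests on Hales's hexagonal isoperimetric inequality~\cite[Theorem~4]{Hales}, which we use in the following form.
Take a closed, piecewise simple, rectifiable curve with length $\ell$, signed area $a\geq0.95$, and $N\geq2$ marks, not necessarily distinct.
Let $x_i$ be the signed area between the $i$th arc and its chord, so that $a-\sum_ix_i$ is the signed area enclosed by the chords.
Let $\tau$ denote truncation to $[-1/2,1/2]$.
Then
\begin{equation}
\label{eq.hales}
\ell-p\min\{1,a\}+\frac p2\sum_{i=1}^N\tau(x_i)+0.0505(N-6)\geq0,
\end{equation}
with equality only for a regular hexagon of unit area.
For other stability estimates derived from this inequality, see~\cite{CM,CDM}.

\begin{lemma}
\label{lem.hales}
With overwhelming probability, every $\eps$-compact map has the following properties.
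Each set of bounded diameter meets $O(1)$ cells.
Each cell $D$ can be given six marks and a \emph{deficit} $\Delta(D)\geq0$ so that:
\begin{itemize}
\item[(a)]
$e(D)\lesssim\Delta(D)$.
\item[(b)]
The sum of all deficits is $O(\eps k)$.
For every finite set $S$ of cells,
\[
\sum_{D\in S}\Delta(D)\lesssim\eps\cdot\#S+b(S),
\]
where $b(S)$ counts the members of $S$ that meet the boundary of $\bigcup S$.
\item[(c)]
For all $\rho,s>0$ there is $\delta>0$, depending only on $\rho$ and $s$, with the following property.
If every cell within distance $20$ of a square $Q$ of side $s$ has deficit at most $\delta$, then in some congruent copy of the honeycomb, every hexagon within distance $5$ of $Q$ is $\rho$-close to a cell.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.area}, we may assume that every cell has area within $\min\{\eps,0.05\}$ of $1$.
Cells have perimeter less than $8$, and so diameter less than $4$.
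This gives the first claim.

The cell boundaries form a plane graph.
Call its vertices of degree at least $3$ \emph{junctions}, and call the arcs between consecutive junctions \emph{edges}.
Let $N(D)$ be the number of junctions on $\partial D$.
We have $N(D)\geq2$, since otherwise the Jordan curve $\partial D$ would lie in the boundary of a single other cell, and the two cells would coincide.
Also, $N(D)\lesssim1$.
Indeed, the boundaries of the cells that meet $D$ form a graph with $O(1)$ faces, because each bounded face contains the interior of a nearby cell.
This graph has no vertex of degree $1$, so by Euler's formula it has $O(1)$ vertices of degree at least $3$.
These include all the junctions on $\partial D$.

Define $\Delta(D)$ to be $\big||D|-1\big|$ plus the left-hand side of~\eqref{eq.hales} for $\partial D$ marked at its junctions.

We first describe cells of small deficit.
Consider any sequence of cells, possibly from different maps, with $\Delta\to0$.
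After translating and passing to a subsequence, $N$ is constant, and the junctions, edge lengths and signed areas $x_i$ converge.
Join consecutive limit points by circular arcs that enclose the limiting signed areas.
(An arc may be a segment, a point or a full circle.)
By the isoperimetric inequality, these arcs are no longer than the limiting edge lengths.
The resulting curve has signed area $1$, so it attains equality in~\eqref{eq.hales}, and its arcs have exactly the limiting lengths.
It is therefore a regular hexagon.
Its arcs are straight and its corners are marks, so equality also forces $N=6$.
Thus a cell of sufficiently small deficit has six junctions, and we use these as its marks.
As $\Delta\to0$, all of its $\ell_i$ and $d_i$ tend to $p/6$, all of its $x_i$ tend to $0$, and it becomes arbitrarily close to a regular hexagon of unit area.

For (a), cells whose deficit exceeds a small constant may be marked arbitrarily, since $e(D)\leq8$.
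For any other cell, parametrize the $i$th arc by arclength as $(\alpha(t),\eta(t))$, with its chord running along the positive horizontal axis.
Then $\int(\eta')^2\leq2\int(1-\alpha')=2(\ell_i-d_i)$, and so
\[
x_i^2\leq\ell_i^2\max\eta^2\leq\frac{\ell_i^3}{4}\int(\eta')^2\leq\frac{\ell_i^3}{2}(\ell_i-d_i).
\]
Since $(p/6)^3<1/4$, we may assume $\ell_i^3\leq1/4$.
Then $x=\sum_ix_i$ satisfies $x^2\leq\frac34e(D)$.
The chords enclose area $|D|-x$, and $x$ is small.
The isoperimetric inequality for hexagons gives
\[
\sum_id_i\geq p\sqrt{|D|-x}\geq p\Big(1-\frac x2-\frac{x^2}{7}\Big)-p\Delta(D).
\]
Consequently,
\[
\Delta(D)\geq e(D)+\sum_id_i-p+\frac{px}{2}
\geq e(D)-\frac{px^2}{7}-p\Delta(D)
\geq\frac{e(D)}2-p\Delta(D),
\]
which proves (a).

For (b), the terms of $\Delta(D)$ that involve neither $\tau$ nor $N$ total at most $C\eps$ for a district, and they total $0$ for an outside hexagon.
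The $\tau$-terms of the two cells along an edge cancel.
Place the map in a large torus as in Theorem~\ref{thm.opt}.
There, Euler's formula gives $\sum_D(N(D)-6)\leq0$, and the first claim follows.

For the second claim, only $O(b(S))$ of the $\tau$-terms fail to cancel.
Consider the plane graph formed by the junctions and edges of the cells in $S$.
Say it has $V$ vertices, $E$ edges, $V_2$ vertices of degree $2$, and $f$ faces other than the members of $S$.
Each vertex of degree $2$ lies on the boundary of $\bigcup S$, and each of the $f$ faces has an edge on this boundary.
So $V_2+f\lesssim b(S)$.
From $V-E+\#S+f\geq0$ and $2E\geq3V-V_2$, we get
\[
\sum_{D\in S}N(D)\leq2E\leq6\#S+6f+2V_2.
\]
Hence $\sum_{D\in S}(N(D)-6)\lesssim b(S)$, which proves (b).

Finally, suppose (c) fails for some $\rho$ and $s$ along a sequence with $\delta\to0$.
Move the squares to a common position.
Along a subsequence, the cells within distance $20$ of $Q$ converge to regular hexagons of unit area that have disjoint interiors and cover the $20$-neighborhood of $Q$.
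At a corner of one of these hexagons inside this neighborhood, angles of $120^\circ$ and $180^\circ$ sum to $360^\circ$, and at least one is $120^\circ$.
So three corners meet there.
It follows that adjacent hexagons share full sides, and that those within distance $10$ of $Q$ belong to a single honeycomb.
This honeycomb satisfies the conclusion of (c) far along the subsequence, a contradiction.
\end{proof}

\end{document}
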